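\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Symplectic fillings of hyperbolic contact torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal strong symplectic fillings of the universally tight contact structure with twisting $\pi$ on every negative hyperbolic torus bundle over the circle. They correspond to triangulations of a polygon, subject to bounds read from the monodromy and taken modulo symmetry. The same list gives the classification up to homeomorphism, up to symplectic deformation and, for exact fillings, up to Liouville homotopy. For virtually overtwisted structures on hyperbolic bundles of either sign, we classify the exact fillings up to diffeomorphism by triangulations of a punctured polygon. This determines the exact fillings of all contact hyperbolic torus bundles other than the links of cusp singularities.
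\end{abstract}

\maketitle

\section{Introduction}

Giroux \cite{Gi} and Honda \cite{H2} classified the tight contact structures on torus bundles over the circle, and their fillability has been studied in \cite{DG,Ga,BO,GL,DL,LMM}. A finer problem is to list the fillings. This has been done for lens spaces \cite{L,ER,CL} and for parabolic torus bundles \cite{LVW,MRW}. Here we treat hyperbolic bundles.

For $A\in SL(2,\Z)$, let $M_A$ be the quotient of $T^2\times\R$ by $(\x,t)\mapsto(A\x,t-1)$, where $\x=(x,y)\in T^2=\R^2/\Z^2$. If $\operatorname{tr}A\le-2$, one can choose $\phi$ with $\phi'>0$ and
$$\pi\le\sup_t\,(\phi(t+1)-\phi(t))<2\pi$$
so that the kernel of $\sin\phi(t)\,dx+\cos\phi(t)\,dy$ descends to $M_A$. The result is unique up to isotopy and is called the universally tight contact structure with twisting $\pi$.

For a sequence of integers $c=(c_1,\dots,c_k)$, extended periodically, and a sign $\sigma$, put
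$$A(c)=\begin{pmatrix}c_k&1\\-1&0\end{pmatrix}\cdots\begin{pmatrix}c_1&1\\-1&0\end{pmatrix},\qquad Y^\sigma(c)=M_{\sigma A(c)^{-1}}.$$
Throughout, $b=(b_1,\dots,b_k)$ has all $b_i\ge2$. We call $b$ \emph{hyperbolic} if some $b_i\ge3$. Every hyperbolic bundle is $Y^\pm(b)$ for a hyperbolic $b$ \cite[Proposition 6.3]{N}. Let $\xi_b$ be the structure with twisting $\pi$ on $Y^-(b)$.

Ding and Li \cite{DL} proved that $\xi_b$ is not strongly fillable if $b=(2,\dots,2)$ and $k\ge5$, and that for hyperbolic $b$ strong fillability forces $\sum b_i\ge3k-4$. (In their notation the bundle is $M_{-k}$ in the first case, and $M_{-A(d)}$ with $b=\rho(d)$ in the second.) Golla and Lisca \cite{GL} constructed Stein fillings for a large family of bundles and showed that these need not be unique. Li, Mak and Min \cite{LMM} decided which boundaries of concave circular divisors are fillable. They showed that each has finitely many minimal fillings up to deformation, all Stein and all with the same Betti numbers. These results do not say how many fillings there are or when two of them agree.

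Label the vertices of a $k$-gon cyclically by $\Z/k$. For a triangulation $\tau$ by diagonals, let $n_i=n_i(\tau)$ be the number of corners of triangles at the vertex $i$, and set
$$\T(b)=\{\tau: n_i(\tau)\le b_i\text{ for all }i\}.$$
The bigon has one triangulation, with $n=(0,0)$. For $k=1$ we let $\T(b)$ consist of one formal element. Let $G(b)$ be the group of maps $g(i)=\pm i+a$, $a\in\Z$, with $b_{g(i)}=b_i$ for all $i$. It acts on $\T(b)$ by rotations and reflections.

Two strong fillings are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path of symplectic forms with convex boundary. Two exact fillings are \emph{Liouville homotopic} if they are joined in this way by a path of Liouville forms. All homeomorphisms and diffeomorphisms preserve orientation.

\begin{theorem}\label{main}
For each $\tau\in\T(b)$ there is a Stein filling $W_\tau$ of $(Y^-(b),\xi_b)$, and the following hold.
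\begin{enumerate}
\item Every minimal strong filling is deformation equivalent to some $W_\tau$. Every exact filling is Liouville homotopic to some $W_\tau$.
\item For $\tau,\tau'\in\T(b)$ these conditions are equivalent:
(a) $\tau$ and $\tau'$ lie in the same $G(b)$-orbit;
(b) $W_\tau$ and $W_{\tau'}$ are Liouville homotopic;
(c) $W_\tau$ and $W_{\tau'}$ are homeomorphic.
\end{enumerate}
Thus $\xi_b$ has exactly $|\T(b)/G(b)|$ minimal strong fillings, up to homeomorphism, diffeomorphism or deformation.
\end{theorem}

\begin{remark}
In particular, $\xi_b$ is strongly fillable if and only if it is Stein fillable, if and only if $\T(b)\ne\emptyset$. For $k\ge3$ a triangulation has $\sum n_i=3k-6$ and at least two vertices with $n_i=1$. So $\T(b)\neq\emptyset$ implies $\sum b_i\ge3k-4$, which gives both obstructions of \cite{DL}. The converse fails for $b=(3,2,2,2,2,3)$.

The condition $\T(b)\ne\emptyset$ is the embeddability condition of \cite{GL}. The fillability criterion follows from \cite{LMM} once $\xi_b$ is identified with the boundary of a divisor, as in Section~\ref{cap}. The parabolic case of the theorem is known \cite{MRW}. What is new is the exact classification for hyperbolic $b$.
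\end{remark}

\begin{example}
If $k\ge3$ and the $b_i$ are distinct and at least $k-2$, the number of fillings is the Catalan number $\frac1{k-1}\binom{2k-4}{k-2}$.

Golla and Lisca found two fillings for $b=(3,3,3,2,3,3)$; see also \cite[Example 1.7]{LMM}. Here $\T(b)$ consists of four zigzag triangulations and one triangulation with a central triangle. The reflection in $G(b)$ pairs off the zigzags, so there are exactly three fillings.
\end{example}

Now let $b$ be hyperbolic. By \cite{Gi,H2}, the virtually overtwisted structures on $Y^\sigma(b)$ are the structures $\xi_\varepsilon$ obtained by stacking basic slices whose signs form a nonconstant sequence $(\varepsilon_i)_{i\in\Z}$ with $\varepsilon_{i+k}=\sigma\varepsilon_i$ (see Section~\ref{vot}). Christian \cite{Ch} reduced the study of their exact fillings to that of lens spaces; see also \cite{CS}. We determine the resulting list and its repetitions.

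Consider triangulations of a $k$-gon with one interior marked point $*$, the \emph{puncture}; self-folded triangles are allowed. An arc ending at $*$ is a \emph{radius}. Let $\T^\circ(b)$ be the set of such triangulations with $n_i\le b_i$ for all $i\in\Z/k$. Call the vertex $i$ \emph{mixed} if $\varepsilon_{i-1}\ne\varepsilon_i$. Let $\T^\circ(b,\varepsilon)\subset\T^\circ(b)$ consist of the triangulations with a radius at every mixed vertex. Section~\ref{models} associates to each $\tau\in\T^\circ(b)$ a $4$-manifold $W_\tau$ bounded by $Y^\sigma(b)$.

\begin{theorem}\label{second}
Let $b$ be hyperbolic and let $\xi_\varepsilon$ be a virtually overtwisted structure on $Y^\sigma(b)$.
\begin{enumerate}
\item Every exact filling of $\xi_\varepsilon$ is diffeomorphic to $W_\tau$ for some $\tau\in\T^\circ(b,\varepsilon)$. Each of these manifolds carries a Stein structure filling $\xi_\varepsilon$.
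\item $W_\tau$ and $W_{\tau'}$ are homeomorphic if and only if they are diffeomorphic, if and only if $\tau$ and $\tau'$ lie in the same $G(b)$-orbit of $\T^\circ(b)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{Gi,H2}, every other tight structure on a hyperbolic bundle either has Giroux torsion, and so has no strong filling \cite{Ga}, or is the canonical structure on the link of a cusp singularity, up to coorientation. Cusp links are positive bundles. Hence the two theorems classify, up to diffeomorphism, the exact fillings of \emph{every} contact structure on a negative hyperbolic bundle.

We do not classify the Stein fillings of cusp links. These links have infinitely many minimal strong fillings \cite{KO}, so Theorem~\ref{main} has no finite analogue for them. We also do not address deformation classes in Theorem~\ref{second}.
\end{remark}

The strategy of capping a filling and reading off an invariant from a lattice is Lisca's \cite{L}. It was brought to torus bundles in \cite{GL,LMM}. Splitting along all mixed tori follows \cite{ER,CL,Ch}. The combinatorics of the sequences $n(\tau)$ is that of frieze patterns \cite{CC,Ts}. A related algebraic problem, Hurwitz equivalence of quasipositive factorizations of $3$-braids, was solved by Orevkov \cite{Or}.

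Section 2 constructs and distinguishes the manifolds $W_\tau$ and collects the symplectic tools. Theorem~\ref{main} is proved in Section 3 and Theorem~\ref{second} in Section 4.

\section{Preliminaries}

\subsection{Circular plumbings}
Given $c=(c_1,\dots,c_k)$, define $u_i=u_i(c)\in\Z^2$ by
$$u_0=(1,0)^T,\qquad u_1=(0,1)^T,\qquad u_{i-1}+u_{i+1}=c_iu_i.$$
Then $\det(u_i,u_{i+1})=1$ and $u_{i+k}=A(c)^{-1}u_i$. After reversing and rescaling $t$, we write
$$Y^\sigma(c)=(T^2\times\R)\big/\bigl((\x,t)\sim(\sigma A(c)^{-1}\x,t+k)\bigr),$$
oriented by $-dx\wedge dy\wedge dt$.

In $Y^\sigma(c)\times[0,1]$, collapse the circles of direction $u_i$ in $T^2\times\{t\}\times\{1\}$ whenever $|t-i|\le\frac12$. The result $P^\sigma(c)$ is a circular plumbing of disk bundles with Euler numbers $-c_i$ over spheres $\Sigma_i$, $i\in\Z/k$. Its boundary is $-Y^\sigma(c)$.

Suppose $g(t)=\pm t+a$ with $a\in\Z$, and $c'_{g(i)}=c_i$ for all $i$. There is a unique $L_g\in GL(2,\Z)$ with $L_gu_i(c)=u_{g(i)}(c')$ for all $i$. It has determinant $\pm1$ and conjugates $A(c)$ to $A(c')^{\pm1}$, with the same sign as in $g$. Hence
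$$F_g(\x,t)=(L_g\x,g(t))$$
is a diffeomorphism $Y^\sigma(c)\to Y^\sigma(c')$. It extends over the plumbings, taking $\Sigma_i$ to $\Sigma_{g(i)}$.

\begin{lemma}\label{extend}
Let $b$ be hyperbolic. Every self-homeomorphism of $Y^\sigma(b)$ is isotopic to one that extends over $P^\sigma(b)$ and takes each $\Sigma_i$ to $\Sigma_{g(i)}$, for some $g\in G(b)$.
\end{lemma}

\begin{proof}
Put $B=\sigma A(b)^{-1}$. The fundamental group is $\Z^2\rtimes\langle\theta\rangle$, and $\Z^2$ is the kernel of the map to $H_1/\mathrm{Tors}$. So the induced automorphism acts on $\Z^2$ by some $L$ and sends $\theta$ to $v\theta^{\pm1}$ with $v\in\Z^2$. We have $LBL^{-1}=B^{\pm1}$, and $\det L=\pm1$ with the same sign because orientation is preserved.

The $u_i$ lie in an open quadrant $Q$ bounded by the eigenlines of $B$. They are the consecutive lattice points on the boundary of the convex hull of $Q\cap\Z^2$ \cite[\S2]{Hi}. In eigencoordinates in which $Q$ is the positive quadrant, $L$ is diagonal with positive determinant or antidiagonal with negative determinant. In both cases $L$ or $-L$ preserves $Q$. It therefore maps $u_i$ to $u_{g(i)}$ with $g(i)=\pm i+a$, and the recurrence shows that $g\in G(b)$.

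Solve $(I-B^{\pm1})\gamma=v$ for $\gamma\in\R^2$. The map $(\x,t)\mapsto(L\x+\gamma,g(t))$ induces the given automorphism and extends over $P^\sigma(b)$ as required. The bundle is aspherical and Haken, so this map is isotopic to the given one \cite{Wa}.
\end{proof}

\subsection{The manifolds $W_\tau$}\label{models}
An \emph{ear} of a triangulation is the triangle at a vertex with $n_i=1$. Cutting off ears one at a time reduces a triangulation of a polygon to the bigon. It reduces a triangulation of a punctured polygon to a \emph{wheel}, in which all arcs are radii and $n=(2,\dots,2)$. Since the ears can be read from $n$, induction shows that $n(\tau)$ determines $\tau$.

Put $w_i=u_i(n(\tau))$. Up to a change of basis, adding an ear inserts the sum of two consecutive vectors between them. Starting from the bigon or a wheel, we obtain the following.

If $\tau\in\T(b)$ and $k\ge2$, then $A(n)=-I$. In this case we take $\sigma=-$, so that $Y^-(n)=T^3$, and we fill it with $N_\tau=T^2\times D^2$.

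If $\tau\in\T^\circ(b)$, then $A(n)\neq I$ fixes a primitive vector $w_*$, and $\det(w_i,w_*)=1$ whenever there is a radius at $i$. For either $\sigma$, let $N_\tau$ be the disk bundle over the torus or Klein bottle whose boundary is $Y^\sigma(n)$, fibered by the circles of direction $w_*$.

In both cases, define $W_\tau$ by attaching to $N_\tau$, for each $i$, $b_i-n_i$ two-handles. They are attached along parallel curves of direction $w_i$ in the torus $t=i$, with framing $-1$ relative to that torus. These curves bound fiber disks over $\Sigma_i$ in $P^\sigma(n)$. Hence $\partial W_\tau=Y^\sigma(b)$, and
$$Z_\tau=W_\tau\cup P^\sigma(b)$$
is the blowup of $N_\tau\cup P^\sigma(n)$ at $b_i-n_i$ points of each $\Sigma_i$.

\subsection{Homeomorphism types}
Let $W$ be a compact oriented $4$-manifold whose boundary is identified with $Y^\sigma(b)$. Let $p_i(W)$ be the number of pairs $\pm e$ in $H_2(W\cup P^\sigma(b))/\mathrm{Tors}$ such that
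$$e\cdot e=-1,\qquad e\cdot\Sigma_i=\pm1,\qquad e\cdot\Sigma_j=0\quad(j\ne i).$$

\begin{lemma}\label{lattice}
Let $\tau\in\T(b)$ with $k\ge2$, or let $\tau\in\T^\circ(b)$ have at least two radii. Then $p_i(W_\tau)=b_i-n_i(\tau)$.
\end{lemma}

\begin{proof}
For the bigon, $N_\tau\cup P^-(n)$ is $S^4$. For a wheel with $r\geq2$ radii, $N_\tau\cup P^\sigma(n)$ is fibered by tori over an annulus, with the circles of direction $w_*$ collapsed over one boundary component. Over each arc $t=i$ lies a $3$-sphere, since $\det(w_i,w_*)=1$. Cut along these spheres and cap off with balls. Each piece is a $T^2$-manifold over a triangle, hence a copy of $\pm\CP^2$ in which the two adjacent $\Sigma_i$ appear as lines. Since $\Sigma_i\cdot\Sigma_i=-2$, all pieces are $\overline{\CP}{}^2$. The manifold is therefore $(S^1\times S^3)\#\,r\,\overline{\CP}{}^2$.

Adding an ear blows up an intersection point of two distinct spheres, and the exceptional sphere belongs to the new vertex. It follows that $H_2(Z_\tau)$ has an orthogonal basis of classes of square $-1$. There is one for each triangle of $\tau$ and $b_i-n_i$ more for each $i$. Up to sign, these are the only classes of square $-1$.

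The class of a triangle pairs to $\pm1$ with the sphere of each of its vertices other than $*$, hence with at least two different spheres. The remaining classes are exactly those counted by the $p_i$.
\end{proof}

\begin{proposition}\label{homeo}
Let $b$ be hyperbolic. Suppose $\tau,\tau'$ both lie in $\T(b)$ with $k\ge2$, or both lie in $\T^\circ(b)$. If $W_\tau$ and $W_{\tau'}$ are homeomorphic, then $\tau'\in G(b)\tau$. Conversely, if $\tau'\in G(b)\tau$, they are diffeomorphic.
\end{proposition}

\begin{proof}
By Lemma~\ref{extend}, a homeomorphism gives a homeomorphism $Z_\tau\to Z_{\tau'}$ taking $\Sigma_i$ to $\Sigma_{g(i)}$ for some $g\in G(b)$. For unpunctured triangulations, Lemma~\ref{lattice} gives $n_{g(i)}(\tau')=n_i(\tau)$. Thus $\tau'=g\tau$.

In the punctured case, the cutting argument above works for any number of radii and shows that $\pi_1(Z_\tau)=\Z$, generated by the $t$-direction. The connected double cover of $Z_\tau$ is $Z_{\tilde\tau}$. Here $\tilde\tau$ is the lift of $\tau$ to the punctured $2k$-gon, the sequence is $b$ repeated twice, and the sign is $+$. The homeomorphism lifts to the double covers. Since $\tilde\tau$ and $\tilde\tau'$ have at least two radii, Lemma~\ref{lattice} applies and again gives $n_{g(i)}(\tau')=n_i(\tau)$.

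Conversely, if $\tau'=g\tau$, then $F_g\colon Y^\sigma(n(\tau))\to Y^\sigma(n(\tau'))$ extends to $N_\tau\to N_{\tau'}$ and matches the framed attaching curves.
\end{proof}

\subsection{Looijenga pairs}
Let $D=\bigcup D_i$ be a cycle of at least three symplectic spheres, meeting positively and transversally, in a closed symplectic $4$-manifold $(X,\omega)$. We call $D$ \emph{orthogonal} if its components meet $\omega$-orthogonally. If $\sum[D_i]$ is Poincar\'e dual to $c_1(X,\omega)$, then $(X,\omega,D)$ is a \emph{symplectic Looijenga pair}. We use three known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem 1.3]{LMM} If the intersection matrix of $D$ has a positive eigenvalue and $X\setminus D$ is minimal, then $(X,\omega,D)$ is a symplectic Looijenga pair.
\item \cite[Theorem 1.3]{LM2} For every symplectic Looijenga pair there are a smooth complex rational surface $X'$, an anticanonical cycle $D'\subset X'$, and a diffeomorphism $X\to X'$ taking each $[D_i]$ to $[D'_i]$.
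\item \cite[Theorem 1.4]{LM1}, \cite[Proposition 2.10]{LMN} Suppose a diffeomorphism between two orthogonal symplectic Looijenga pairs takes each $[D_i]$ to $[D_i']$ and $[\omega]$ to $[\omega']$. Then there is a symplectomorphism taking $D$ to $D'$.
\end{enumerate}
\end{theorem}

\subsection{Logarithmic Liouville forms}
Let $D$ be orthogonal. A \emph{defining function} for a local branch of $D$ is a submersion $\zeta$ to $\mathbb C$ that vanishes exactly on the branch and induces its coorientation. Let $\lambda$ be a primitive of $\omega$, and $h$ a positive function, both defined near $D$ but off $D$. We call $\lambda$, respectively $h$, \emph{logarithmic} if near each point of $D$
$$\lambda+\sum_j\alpha_j\,d\arg\zeta_j,\qquad\text{respectively}\qquad\log h-\sum_j\alpha'_j\log|\zeta'_j|^2,$$
extends smoothly across $D$. The sums run over the one or two branches through the point, $\zeta_j$ and $\zeta'_j$ are some defining functions, and $\alpha_j,\alpha'_j$ are positive constants.

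The next lemma is a variant of arguments of Seidel \cite[\S4]{Se} and McLean \cite[\S5]{Mc}.

\begin{lemma}\label{log}
Let $h$ and $\lambda$ be logarithmic. For small $\nu>0$, the Liouville field of $\lambda$ points transversally out of the domain $X\setminus\{h<\nu\}$. Any two logarithmic primitives therefore induce isotopic contact structures on its boundary. If both are primitives on all of $X\setminus D$, they are Liouville homotopic on this domain.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Poisson bivector, normalized so that the Liouville field $V$ satisfies $V(f)=\Pi(df,\lambda)$. The function $\gamma_j=\Pi(d\operatorname{Re}\zeta_j,d\operatorname{Im}\zeta_j)$ is positive near the branch, because the branch is symplectic. Write $\zeta'_j=K_j\zeta_j$ with $K_j$ a smooth invertible real $2\times2$ matrix. Terms involving $dK_j$ contribute a bounded amount to $d\log|\zeta_j'|^2$. Euler's identity for the quadratic form $|K_j\zeta_j|^2$ then gives
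$$\Pi\bigl(d\log|\zeta_j'|^2,\,d\arg\zeta_j\bigr)=2\gamma_j|\zeta_j|^{-2}+O(|\zeta_j|^{-1}).$$
At a node, orthogonality makes the Poisson brackets between the components of $\zeta_1$ and those of $\zeta_2$ vanish. These brackets are thus $O(|\zeta_1|+|\zeta_2|)$, and the cross terms are $O(|\zeta_1|^{-1}+|\zeta_2|^{-1})$. Altogether
$$V(\log h)=-\sum_j2\alpha_j\alpha_j'\gamma_j|\zeta_j|^{-2}+O\Bigl(\sum_j|\zeta_j|^{-1}\Bigr),$$
which is negative near $D$. The other assertions follow from linear interpolation and Gray's theorem.
\end{proof}

\section{Universally tight contact torus bundles}

In this section $u_i=u_i(b)$ and $B=-A(b)^{-1}$.

\subsection{A toric cap}\label{cap}
Let $E$ be the universal cover of $\R^2\setminus\{0\}$, and give $E\times T^2$ the Liouville form $\lambda_0=\langle p,d\x\rangle$. A matrix $L\in GL(2,\Z)$ acts by $(p,\x)\mapsto((L^T)^{-1}p,L\x)$. Its lifts to $E\times T^2$ preserve $\lambda_0$.

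The eigenvalues of $B$ are negative. So $B$ has a unique lift $\beta$ that turns every ray of $E$ counterclockwise by an angle in $(0,2\pi)$, and $\beta$ turns the eigenrays by exactly $\pi$. By the definition of $\xi_b$, the quotient $(E\times T^2)/\beta$ is the symplectization of $(Y^-(b),\xi_b)$.

\begin{lemma}\label{contacto}
For each $g\in G(b)$, the map $F_g$ is isotopic to a contactomorphism of $\xi_b$.
\end{lemma}

\begin{proof}
A lift of $L_g$ conjugates $\beta$ to a lift of $B^{\pm1}$ that turns some ray by exactly $\pm\pi$, where the sign is $\det L_g$. This lift must be $\beta^{\pm1}$. So $L_g$ acts on the symplectization and induces a contactomorphism $(\x,t)\mapsto(L_g\x,\tilde g(t))$ with $\tilde g(t+k)=\tilde g(t)\pm k$. Now interpolate linearly between $\tilde g$ and $g$.
\end{proof}

Define two sequences of period $k+2$ by
$$(s_0,\dots,s_{k+1})=(0,-b_1,\dots,-b_k,0),\qquad z_0=z_1=1,\quad z_{i+1}=b_iz_i\ \ (1\le i\le k).$$
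Then $a_i=z_{i-1}+s_iz_i+z_{i+1}$ is positive for every $i$. Put $v_i=u_i$ for $0\le i\le k+1$, and $v_{i+k+2}=Bv_i$ for all $i$. Since $v_{k+2}=-u_k$ and $v_{k+3}=-u_{k+1}$, we have
$$\det(v_i,v_{i+1})=1,\qquad v_{i-1}+v_{i+1}=-s_iv_i\qquad(i\in\Z).$$

Let $q_i\in\R^2$ satisfy $\langle q_i,v_i\rangle=z_i$ and $\langle q_i,v_{i+1}\rangle=z_{i+1}$. The segment $[q_{i-1},q_i]$ lies on the line $\langle p,v_i\rangle=z_i>0$, and $\langle q_i-q_{i-1},v_{i+1}\rangle=a_i$. So it has lattice length $a_i$ and runs counterclockwise about the origin. These segments lift to a polygonal line $\Gamma\subset E$ that meets every ray once and is invariant under some lift of $B$.

All the $u_i$ lie in one half-plane, and passing from $v_k$ to $v_{k+2}$ is a half turn. Hence the $v_i$ turn through $j\pi+O(1)$ in $j$ periods. Points of the $i$th segment make an acute angle with $v_i$, so the same estimate holds for $\Gamma$. The lift preserving $\Gamma$ is therefore $\beta$.

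Take the part of $E\times T^2$ over $\Gamma$ and over the side of $\Gamma$ facing the origin. Collapse the circles of direction $v_i$ over the $i$th segment, and divide by $\beta$. This gives a symplectic manifold $C$, locally toric, containing an orthogonal cycle of spheres
$$D=D_0\cup\dots\cup D_{k+1},\qquad D_i\cdot D_i=s_i,\qquad \text{area}(D_i)=a_i.$$
The complement $C\setminus D$ is the part of the symplectization below $\Gamma$. In the standard toric charts $\lambda_0=-\frac1{2\pi}\sum z_i\,d\arg\zeta_i$ plus a smooth form, so $\lambda_0$ is logarithmic.

Let $(W,\omega)$ be a strong filling of $\xi_b$. For small $\delta>0$ we can glue $(W,\delta\omega)$ to the outer part of $C$. We obtain a closed manifold $(X,\omega_\delta)$ in which $X\setminus D$ is $W$ with a collar from the symplectization. We identify these manifolds for different $\delta$ by diffeomorphisms that are the identity on $W$ and near $D$. Put $H=\sum z_i\,\mathrm{PD}[D_i]$. Then
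\begin{equation}\label{class}
[\omega_\delta]=H+\delta\kappa,
\end{equation}
where $\kappa$ is independent of $\delta$ and vanishes on each $D_i$. To see this, cut off the primitive inside a collar of $\partial W$. By Stokes' theorem the differential of the cut-off primitive represents $H$, and the remainder is $\delta$ times a fixed closed form supported in $W$. For an exact filling no cutoff is needed, and $\kappa=0$.

The sequence of collapsed circles in $C$ differs from that in $P^-(b)$ by replacing $u_k,u_{k+1}$ with $u_k,u_{k+1},u_k,u_{k+1}$. Over an arc cutting off the two middle edges lies a $3$-sphere, which bounds the plumbing of the $0$-spheres $D_{k+1}$ and $D_0$. Consequently
\begin{equation}\label{sum}
X\cong\bigl(W\cup P^-(b)\bigr)\,\#\,(S^2\times S^2).
\end{equation}
The homology of the second summand is spanned by $D_0$ and $D_{k+1}$. Outside that summand, $D_i$ agrees with $\Sigma_i$ for $1\le i\le k$. Thus $p_i(W)$ depends only on the intersection form of $X$ and the classes $[D_j]$.

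\subsection{Stein fillings}\label{stein}
Let $\tau\in\T(b)$ with $k\ge2$. Start from $\CP^1\times\CP^1$ and label its toric boundary $D_0,D_1,D_k,D_{k+1}$ in cyclic order. Build $\tau$ from the side $\{1,k\}$ one triangle at a time. When the triangle $\{i,l,j\}$ is added along $\{i,j\}$, blow up $D_i\cap D_j$ and call the exceptional curve $D_l$. This gives a toric surface with $D_i^2=-n_i$ for $1\le i\le k$. Then blow up $b_i-n_i$ distinct points of each such $D_i$, away from the nodes.

For $k=1$, let $D_0$ and $D_2$ be fibers of the two rulings and let $D_1$ be a general curve of bidegree $(1,1)$. Blow up $b_1+2$ general points of $D_1$.

In both cases we get a surface $X_\tau$ with an anticanonical cycle $D$ satisfying $D_i^2=s_i$. For $k\ge2$, the complement of a regular neighborhood of $D$ is the manifold $W_\tau$ of Section~\ref{models}, and $X_\tau\cong Z_\tau\#(S^2\times S^2)$ as in \eqref{sum}. For $k=1$ we define $W_\tau$ to be this complement.

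\begin{proposition}\label{exist}
There is a K\"ahler form $\omega_\tau$ on $X_\tau$ in the class $H$ for which $D$ is orthogonal. It makes $W_\tau$ a Stein filling of $(Y^-(b),\xi_b)$, whose Liouville form is a logarithmic primitive on $X_\tau\setminus D$. If $k\ge2$, this filling has $p_i(W_\tau)=b_i-n_i(\tau)$.
\end{proposition}

\begin{proof}
We have $H\cdot D_i=a_i>0$, so $H^2>0$. An irreducible curve disjoint from $D_0$ and $D_{k+1}$ is contracted in $\CP^1\times\CP^1$, and every contracted curve meets $D$ or lies in it. Thus $H$ is positive on all curves, and it is ample by the Nakai--Moishezon criterion.

Choose a positively curved metric on $\mathcal O(\sum z_iD_i)$. Near each node take holomorphic coordinates $\zeta=(\zeta_1,\zeta_2)$ in which $D=\{\zeta_1\zeta_2=0\}$. Take a local potential equal to a positive Hermitian form plus $O(|\zeta|^3)$. Replace it by its regularized maximum with $\delta_1|\zeta|^2+\delta_2$, where $0<\delta_2\ll\delta_1\ll1$. The curvature form $\omega_\tau$ of the new metric is K\"ahler, and $D$ is orthogonal for it.

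Let $h$ be the squared norm of the section defining $\sum z_iD_i$. Then $\varphi=-\log h$ is an exhausting strictly plurisubharmonic function on $X_\tau\setminus D$. Both $h$ and the primitive $\lambda_\tau=-\frac1{4\pi}d\varphi\circ J$ are logarithmic. So $\{h\ge\nu\}$ is a Stein domain for small $\nu$.

Orthogonal configurations with the same self-intersections and areas have symplectomorphic neighborhoods \cite[\S3]{GS}. We may therefore identify a neighborhood of $D$ with one in $C$, and $\lambda_0$ becomes a second logarithmic primitive. By Lemma~\ref{log}, the hypersurface $\{h=\nu\}$ is a graph in the symplectization of $\xi_b$, and the contact structure induced on it by $\lambda_\tau$ is isotopic to $\xi_b$. Hence $\{h\ge\nu\}$ is a Stein filling of $\xi_b$ diffeomorphic to $W_\tau$. Capping it returns $X_\tau$, so the last assertion follows from \eqref{sum} and Lemma~\ref{lattice}.
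\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{contract}
Let $X'$ be a smooth rational surface with an anticanonical cycle $D_0\cup\dots\cup D_{k+1}$ satisfying $D_i^2=s_i$. Then for some $\tau\in\T(b)$ there is a diffeomorphism $X'\to X_\tau$ preserving all the classes $[D_i]$.
\end{lemma}

\begin{proof}
The pencil $|D_0|$ is a ruling with sections $D_1$ and $D_{k+1}$. If $k\ge2$, the chain $D_2\cup\dots\cup D_k$ lies in one fiber. By adjunction, a component of a reducible fiber that is not in $D$ is either a $(-2)$-curve disjoint from $D$ or a $(-1)$-curve meeting $D$ once, transversally, at a smooth point. Recall also that every reducible fiber contains a $(-1)$-curve disjoint from a given section.

Contract $(-1)$-curves that lie in fibers, are not in $D$ and miss $D_{k+1}$, for as long as possible. The image of $D$ remains an anticanonical cycle with $D_0^2=D_{k+1}^2=0$. At the end, every fiber not containing the chain is irreducible. The fiber containing the chain has no other components, since one of them would meet the chain and could be contracted.

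Next contract $(-1)$-curves of the chain other than $D_k$, until this fiber is irreducible too. We reach a geometrically ruled surface with a section $D_{k+1}$ of square $0$, which must be $\CP^1\times\CP^1$. The image of $D$ is the toric boundary if $k\ge2$. If $k=1$, it consists of two fibers and a curve of bidegree $(1,1)$.

Read backwards, the contractions in the chain are blowups of nodes, and they build a triangulation $\tau$ as in Section~\ref{stein}. The earlier contractions are blowups at smooth points of $D$, and $b_i-n_i(\tau)$ of them lie on $D_i$ when $k\ge2$. So $\tau\in\T(b)$. The surface $X'$ is constructed like $X_\tau$, except that these points may be infinitely near along $D_i$. Moving them to the points used for $X_\tau$ deforms one pair into the other.
\end{proof}

\begin{proposition}\label{classify}
Let $W$ be a minimal strong filling of $(Y^-(b),\xi_b)$. There is $\tau\in\T(b)$ such that $W$ is deformation equivalent to $W_\tau$, and Liouville homotopic to it if $W$ is exact. If $k\ge2$, then $p_i(W)=b_i-n_i(\tau)$ for all $i$.
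\end{proposition}

\begin{proof}
Form $(X,\omega_\delta)$ as in Section~\ref{cap}. Adding a collar preserves minimality \cite[Proposition 2.3]{DL}, so $X\setminus D$ is minimal. The spheres $D_0$ and $D_{k+1}$ span a hyperbolic plane. By Theorem~\ref{known}(1), $(X,\omega_\delta,D)$ is a symplectic Looijenga pair.

Theorem~\ref{known}(2) and Lemma~\ref{contract} give $\tau\in\T(b)$ and a diffeomorphism $\Phi\colon X\to X_\tau$ preserving the classes $[D_i]$. By \eqref{sum} and Proposition~\ref{exist}, $p_i(W)=b_i-n_i(\tau)$ when $k\geq 2$.

The class $\Phi_*\kappa$ vanishes on each $D_i$, so it is represented by a closed form $\eta$ that vanishes near $D$. If $W$ is exact we take $\eta=0$. Choose $\delta$ so small that $\omega_\tau+t\delta\eta$ is symplectic for $0\le t\le1$. By \eqref{class}, $\Phi$ takes $[\omega_\delta]$ to $[\omega_\tau+\delta\eta]$. Theorem~\ref{known}(3) then gives a symplectomorphism of pairs
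$$\Psi\colon(X,\omega_\delta,D)\longrightarrow(X_\tau,\omega_\tau+\delta\eta,D).$$

Let $h$ be the function from Proposition~\ref{exist}, and let $\nu$ be small. The function $h\circ\Psi$ is logarithmic. By Lemma~\ref{log}, the domain $\{h\circ\Psi\ge\nu\}$ is $(W,\delta\omega)$ with a collar from the symplectization, so it is deformation equivalent to $W$. The map $\Psi$ identifies it with $(\{h\ge\nu\},\omega_\tau+\delta\eta)$. Near the boundary, $\Psi_*\lambda_0$ and $\lambda_\tau$ are both logarithmic primitives, and we interpolate between them by Lemma~\ref{log}. The path $\omega_\tau+t\delta\eta$ is constant near the boundary and completes the deformation to $W_\tau$.

If $W$ is exact, both primitives are defined on all of $X_\tau\setminus D$, and each step is a Liouville homotopy.
\end{proof}

Propositions~\ref{exist} and~\ref{classify} prove the existence statement and part (1) of Theorem~\ref{main}. In part (2) we may assume $k\ge4$, since otherwise $\T(b)$ has at most one element. Clearly (b) implies (c). For hyperbolic $b$, Proposition~\ref{homeo} shows that (c) implies (a). For $b=(2,\dots,2)$ the set $\T(b)$ is a single orbit if $k=4$ and is empty if $k\ge5$.

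Finally, suppose $\tau'=g\tau$. Change the boundary identification of the Stein filling $W_\tau$ by the contactomorphism of Lemma~\ref{contacto}, and call the resulting filling $W$. Since $F_g$ extends over $P^-(b)$ and takes $\Sigma_i$ to $\Sigma_{g(i)}$, we have
$$p_{g(i)}(W)=b_i-n_i(\tau)=b_{g(i)}-n_{g(i)}(\tau').$$
So the triangulation that Proposition~\ref{classify} assigns to $W$ is $\tau'$. Hence $W_\tau$ is Liouville homotopic to $W_{\tau'}$, and (a) implies (b). \qed

\section{Virtually overtwisted contact torus bundles}\label{vot}

Let $b$ be hyperbolic and $u_i=u_i(b)$. In $(Y^\sigma(b),\xi_\varepsilon)$ each torus $T_i=\{t=i\}$ is convex, with two dividing curves of direction $u_i$. The layer between $T_i$ and $T_{i+1}$ is the basic slice whose relative Euler class is dual to $\varepsilon_i(u_{i+1}-u_i)$. We refer to \cite{H1} for basic slices and for tight solid tori and lens spaces.

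A convex torus is \emph{mixed} if it separates two basic slices whose union is virtually overtwisted. Let $u$ be its dividing direction. Let $u',u''$ be the dividing directions at the far ends of the two slices, normalized so that $\det(u',u)=\det(u,u'')=1$. Then $u'+u''=Nu$ for an integer $N$.

To \emph{split} along the torus with meridian $u'-mu$ is to cut along it and glue in two standard neighborhoods of Legendrian knots, both with this meridian. Attaching a round symplectic $1$-handle along these neighborhoods reverses the splitting. It amounts to attaching a Weinstein $1$-handle and a Weinstein $2$-handle \cite[\S\S1--2]{CM}.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{jsj}
Every exact filling of a contact manifold containing a mixed torus is obtained by attaching a round symplectic $1$-handle to an exact filling, possibly disconnected, of the manifold split along that torus with meridian $u'-mu$, for some $0<m<N$.
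\end{theorem}

\subsection{Lens spaces with marked boundary}
For a linear sequence $c=(c_0,\dots,c_r)$, choose vectors $u_{-1}(c),\dots,u_{r+1}(c)$ with consecutive determinants $1$ and $u_{l-1}+u_{l+1}=c_lu_l$ for $0\le l\le r$. Let $L(c)$ be $T^2\times[-1,r+1]$ with the circles of directions $u_{-1}$ and $u_{r+1}$ collapsed at the two ends.

Suppose $c_0,c_r\ge1$ and all other $c_l\ge2$. Let $\xi'$ be the contact structure on $L(c)$ formed by two standard neighborhoods of Legendrian knots, with dividing directions $u_0$ and $u_r$, and basic slices of a single sign between consecutive $u_l$.

A \emph{zero sequence} $n=(n_0,\dots,n_r)$ counts the triangles at the vertices $0,\dots,r$ of a triangulated polygon with vertices $*,0,\dots,r$. These sequences are the admissible zero continued fractions of \cite{L}; see \cite{St}. They satisfy $u_{r+1}(n)=-u_{-1}(n)$, so $L(n)=S^1\times S^2$. For $n\le c$, let $V(c,n)$ be $S^1\times B^3$ with $c_l-n_l$ two-handles attached along curves of direction $u_l(n)$ in the torus $t=l$, with framing $-1$, for each $l$. As in Section~\ref{models}, its boundary is identified with $L(c)$.

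\begin{lemma}\label{lens}
Every exact filling of $(L(c),\xi')$ is diffeomorphic, relative to the boundary, to $V(c,n)$ for some zero sequence $n\le c$. Each such $V(c,n)$ has a Stein structure inducing $\xi'$ up to isotopy.
\end{lemma}

\begin{proof}
Suppose $r\ge1$ and $c_0=1$. The first solid torus together with the first basic slice is again a standard neighborhood of a Legendrian knot. So we may replace $c$ by $(c_1-1,c_2,\dots,c_r)$. Any zero sequence $n\le c$ has $n_0=1$, and cutting off this ear leaves $V(c,n)$ unchanged. The same applies at the other end. We are thus reduced to $c=(0)$, to $c=(1)$, or to the case where all $c_l\ge2$.

In the first two cases the manifold is the tight $S^1\times S^2$ or $S^3$. Its only exact filling is $S^1\times B^3$ or $B^4$ \cite{El}, and every diffeomorphism of the boundary extends, by \cite{LP} and Cerf's theorem.

In the last case $L(c)=L(p,q)$ with $p/(p-q)=[c_0,\dots,c_r]$, and $\xi'$ is universally tight. By Lisca's theorem \cite{L}, its minimal fillings are, up to diffeomorphism, exactly the $V(c,n)$, and all of these are Stein. There are at most two universally tight structures up to isotopy, differing by coorientation \cite{H1}. So one of the Stein structures $\pm J$ on $V(c,n)$ induces $\xi'$.

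It remains to control the boundary map. By \cite{Bo}, the mapping class group of $L(c)$ is generated by $(\x,t)\mapsto(-\x,t)$ and, when $c$ is a palindrome, by the map exchanging the two ends. The first extends over $V(c,n)$. The second extends to a diffeomorphism from $V(c,n)$ to $V(c,\bar n)$, where $\bar n$ is $n$ reversed. Composing with these, we can make the boundary map the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}
Part (2) is Proposition~\ref{homeo}, so we prove part (1).

The basic slice from $u_i$ to $u_{i+1}$ factors through the direction $u_i+u_{i+1}$ into two basic slices, both of sign $\varepsilon_i$. Hence, for each mixed vertex $i$, the torus $T_i$ is mixed, with $u'=u_{i-1}+u_i$, $u''=u_i+u_{i+1}$ and $N=b_i+2$. The neighborhoods of these tori can be taken disjoint, even when $k=1$.

Let $W$ be an exact filling. Apply Theorem~\ref{jsj} at the mixed vertices one after another. The meridian at $i$ has the form
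$$u_{i-1}-m_i^-u_i=m_i^+u_i-u_{i+1},\qquad m_i^-+m_i^+=b_i,\quad m_i^\pm\ge0.$$
If $m_i^\pm=0$, the dividing curves of $T_{i\pm1}$ would bound disks in a solid torus, and the split manifold would be overtwisted. Since it is fillable, $m_i^\pm\ge1$.

After the first splitting, all boundary components are tight lens spaces, including possibly $S^3$ and $S^1\times S^2$. These are planar \cite{Sch}, so at every stage each component of the filling has connected boundary \cite{Et}. At the end there is one component for each pair $i<j$ of consecutive mixed vertices. It fills $(L(c),\xi')$ with
$$c=(m_i^+,b_{i+1},\dots,b_{j-1},m_j^-).$$
By Lemma~\ref{lens}, it is $V(c,n)$ relative to the boundary, where $n$ comes from a triangulation of the polygon $*,i,\dots,j$.

Glue these polygons along their sides $\{*,i\}$. We obtain a triangulation $\tau$ of the punctured $k$-gon with a radius at every mixed vertex. At such a vertex $n_i(\tau)=n_i^-+n_i^+$, where $n_i^\pm\le m_i^\pm$ are the contributions of the two sides. Thus $\tau\in\T^\circ(b,\varepsilon)$.

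We claim that $W\cong W_\tau$. View the $S^1\times B^3$ in each piece as $T^2\times I\times[0,1]$, with the circles of direction $u_{-1}(n)$ collapsed over $I\times\{0\}$. The two solid tori over the ends of $I$ are those used in the splitting, and the $2$-handles are attached away from them. A round handle identifies the last solid torus of one piece with the first of the next, matching meridians and dividing curves.

Under this identification, the vectors $u_l(n)$ of the pieces join into one sequence $w_l$. At a mixed vertex it satisfies $w_{i-1}+w_{i+1}=(n_i^-+n_i^+)w_i$, and the common meridian is $\pm w_*$. So the copies of $S^1\times B^3$ assemble to $N_\tau$, for one of the two signs. The number of $2$-handles at a mixed vertex is
$$(m_i^--n_i^-)+(m_i^+-n_i^+)=b_i-n_i(\tau),$$
and it is $b_i-n_i(\tau)$ at the other vertices as well. The sign is $\sigma$, because $Y^+(b)$ and $Y^-(b)$ have monodromies of different trace. This proves the claim.

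Conversely, let $\tau\in\T^\circ(b,\varepsilon)$. Cut $\tau$ along the radii at the mixed vertices. At each of them, let $n_i^\pm\ge1$ be the numbers of corners on the two sides, and choose $m_i^\pm\ge n_i^\pm$ with sum $b_i$. Split $\xi_\varepsilon$ with the corresponding meridians. By Lemma~\ref{lens}, each resulting $L(c)$ has a Stein filling $V(c,n)$, with $n$ given by the corresponding piece of $\tau$. Attaching the round handles produces a Stein filling of $\xi_\varepsilon$. By the argument just given, it is diffeomorphic to $W_\tau$. \qed

\end{document}
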